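\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\widetilde{\mathbb{R}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\SWF}{\mathsf{SWF}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\HFh}{\widehat{\mathsf{HF}}}
\newcommand{\Ord}{\mathrm{Ord}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Handlebody surgeries, $L$-spaces and Morava $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
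\maketitle

\begin{abstract}
We show that there is no bound on the genus of a handlebody needed to change a rational homology sphere to an $L$-space by a spin surgery. For every $n$, we also find an integral homology sphere which needs exactly $n$ spin Dehn surgeries to become an $L$-space. Oriented tangle replacements lift to spin surgeries, so these are $3$-manifold counterparts of the torsion order bounds in knot Floer homology. The obstruction comes from the Morava $K$-theory of Seiberg--Witten Floer spectra.
\end{abstract}

\section{Introduction}
The torsion order $\Ord(K)$ in knot Floer homology bounds the unknotting number of $K$ from below, by work of Alishahi and Eftekhary \cite{AE}, and also its bridge index, by work of Juh\'asz, Miller and Zemke \cite{JMZ}. Eftekhary \cite{Ef} unified these bounds. He showed that an oriented $(n+1)$-tangle replacement changes $\Ord(K)$ by at most $n$, and that a variant $\Ord'(K)$ has the same property for all tangle replacements. Thus no tangle of bounded size suffices to make every knot quasi-alternating. In the branched double cover $\Sigma(K)$, such a replacement becomes a surgery on a handlebody of genus $n$, and quasi-alternating knots give $L$-spaces \cite{OS-dbc}. This led Eftekhary to consider the least genus of a handlebody in $\Sigma(K)$ with an $L$-space surgery, and to ask how it compares with the torsion order \cite[Example 3.6]{Ef}. The basic problem behind this question is whether a $3$-manifold can be far from \emph{all} $L$-spaces. In this paper we solve this problem for spin surgeries.\\

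We begin with the definitions. Manifolds are smooth, compact and oriented, cobordisms are connected, and $\F=\Z/2$. A rational homology sphere $Y$ is an \emph{$L$-space} if $\HFh(Y,\s)=\F$ for every spin$^c$ structure $\s$. Let $H\subset Y$ be a handlebody with exterior $N$. A \emph{surgery on $H$} gives a manifold $Y'=N\cup H'$, where $H'$ is a handlebody glued to $N$ in any way. We call the surgery \emph{spin} if some spin structure on $N$ extends over both $Y$ and $Y'$. Spin Dehn surgeries on links are defined in the same way. Set
\begin{align*}
g_L(Y)&=\min\{g \mid \text{a spin surgery on a handlebody of genus $g$ in $Y$ gives an $L$-space}\},\\
s_L(Y)&=\min\{k \mid \text{a spin Dehn surgery on a $k$-component link in $Y$ gives an $L$-space}\}.
\end{align*}
Joining the components of a link by arcs shows that $g_L(Y)\leq s_L(Y)$.

An \emph{$L$-space knot} is a knot $K\subset S^3$ with a positive $L$-space surgery. We write $g(K)$ for its genus and $V_0(K)$ for the integer determined by $d(S^3_1(K))=-2V_0(K)$. For instance, the torus knot $T_{2,4i+1}$ is an $L$-space knot with $V_0=i$.

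\begin{thm}\label{thm:main}
Let $n\geq 1$, let $K_1,\ldots,K_n$ be $L$-space knots with $V_0(K_k)\geq 4n$, and let $p_k\geq 2g(K_k)$ be even integers. Set
\[
P=\mathop{\#}_{k=1}^n S^3_{-1}(K_k)\quad\text{and}\quad Q=\mathop{\#}_{k=1}^n S^3_{-p_k}(K_k).
\]
Then every spin cobordism from $P$ to an $L$-space has $b_2\geq n$, and
\[
s_L(P)=n\quad\text{and}\quad \frac{n}{3}\leq g_L(Q)\leq n.
\]
The lower bounds remain true if $P$ and $Q$ are replaced by any $\Z/2$-homology cobordant manifolds.
\end{thm}

An $(n+1)$-tangle replacement exchanges a trivial $(n+1)$-strand tangle in a link for another trivial tangle, and is called \emph{rational} if $n=1$. It is \emph{oriented} if the two links can be oriented to agree outside the ball. It is \emph{proper} if the two tangles pair their endpoints in the same way. Both kinds lift to spin surgeries (Lemma~\ref{lem:tangle}).

\begin{cor}\label{cor:main}
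Let $n\geq 1$.
\begin{enumerate}
\item There is a link of nonzero determinant which no oriented or proper $(n+1)$-tangle replacement changes to a link whose branched double cover is an $L$-space.
\item There is a knot $J$ with $\Ord(J)\leq 2$ and $\Ord'(J)\leq 1$ for which exactly $n$ proper rational replacements are needed to reach a knot whose branched double cover is an $L$-space.
\end{enumerate}
\end{cor}

The torsion orders of $K$ neither bound $s_L(\Sigma(K))$ nor are bounded by it, and the inequality proposed in \cite[Example 3.6]{Ef} fails; see Example~\ref{ex:question}.\\

Surgery distance from $S^3$ was studied by Auckly \cite{Au} and by Hom, Karakurt and Lidman \cite{HKL}. Daemi, Liu and Miller Eismeier \cite{DLM} recently used instanton homology to show that it is unbounded on integral homology spheres. In contrast, the target in Theorem~\ref{thm:main} ranges over an infinite family, on which the correction terms and Manolescu's invariant $\kappa$ \cite{Ma-spin} are unbounded. The $10/8$ inequality of Furuta \cite{Fu}, in the relative form of \cite{Ma-spin}, therefore only restricts the correction term of the unknown $L$-space. We combine it with a second inequality, from Morava $K$-theory of large height, and the two restrictions conflict.

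Our degree computation follows Furuta's. The formal group calculation in it is of the kind used by Hopkins, Kuhn and Ravenel \cite{HKR}. Connected sums of Seifert spaces were studied through ordinary equivariant homology by Stoffregen \cite{St}. The counting of spin structures in the bound for $g_L$ resembles Gilmer's counting of characters \cite{Gi}. The spin hypothesis is essential to our method, and we do not know whether it can be removed. The bound for $g_L$ also needs many spin structures, so it applies to double covers of links but not of knots.

\section{Proof of the main theorem}
Let $G=\mathrm{Pin}(2)=S^1\cup jS^1$. It acts on the quaternions $\Hq$ by multiplication, and on the line $\Rt$ through $G/S^1=\{\pm1\}$. A \emph{space of type SWF} is a finite pointed $G$-complex $X_0$ such that $X_0^{S^1}$ is $G$-homotopy equivalent to a sphere $S^{s\Rt}$ and $G$ acts freely on $X_0-X_0^{S^1}$. We write
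\[
S^{b,m}=S^{b\Rt\oplus m\Hq}.
\]
By a \emph{spectrum} we mean a formal suspension $S^{b,r}\wedge X_0$ of such a space, with $b\in\Z$ and $r\in\Q$. Stable maps are represented by equivariant maps of spaces, after suspension by copies of $\R$, $\Rt$ and $\Hq$. They are defined only if the two values of $r$ differ by an integer.

A stable $G$-map has a degree on the $G$-fixed spheres, and we call the map \emph{odd} if this degree is odd. Write $X\preceq X'$ if there is an odd map $X\to X'$, and $X\sim X'$ if also $X'\preceq X$. The relation $\preceq$ is transitive and is preserved by smash products. Note that $S^{b,m}\preceq S^{b+1,m}$.

Manolescu \cite{Ma-SWF,Ma-tri} associates with a spin rational homology sphere $(Y,\s)$ a spectrum $\SWF(Y,\s)$ whose $S^1$-fixed sphere has formal dimension zero, with $\SWF(S^3)=S^0$. We use four known properties.

\begin{itemize}
\item[(F1)] If $W$ is a spin cobordism from $(Y_0,\s_0)$ to $(Y_1,\s_1)$ with $b_1(W)=0$, then
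\[
S^{0,-\sigma(W)/16}\wedge\SWF(Y_0,\s_0)\preceq S^{b^+(W),0}\wedge \SWF(Y_1,\s_1).
\]
Indeed, the cobordism map is a linear inclusion on the $S^1$-fixed spheres \cite{Ma-SWF,Kh,Ma-spin}.
\item[(F2)] $\SWF(Y\#Y',\s\#\s')\sim \SWF(Y,\s)\wedge\SWF(Y',\s')$; see \cite{St}. By drilling out arcs, (F1) thus extends to cobordisms with disconnected ends, where a disjoint union is assigned the smash product.
\item[(F3)] Let $Y$ bound a negative definite $W$ with $b_1(W)=0$, and let $\tf$ be a spin$^c$ structure on $W$ extending $\s$. Then there is a stable $S^1$-map $S^{e\C}\to\SWF(Y,\s)$ of degree $\pm1$ on the $S^1$-fixed spheres, where $e=(c_1(\tf)^2+b_2(W))/8$ \cite{Ma-SWF}.
\item[(F4)] $\widetilde H_*(\SWF(Y,\s);\F)\cong\HFh_*(Y,\s)$ as $\Q$-graded vector spaces. See \cite{LM,KLT,CGH} for the isomorphism and \cite{Ra,CG} for the absolute grading.
\end{itemize}

We first prove the homotopy-theoretic obstruction. Let $\Gamma=\langle j\rangle\cong\Z/4$ and $\Gamma_0=\{\pm1\}=\Gamma\cap S^1$, and let $\lambda$ be the character $j\mapsto\sqrt{-1}$. As real representations of $\Gamma$ we have $\Hq\cong\lambda\oplus\lambda$ and $2\Rt\cong\lambda^{\otimes 2}$. The standard representation $\C$ of $S^1$ agrees with $\lambda$ on $\Gamma_0$. If $x$ is the Euler class of $\lambda$ in complex cobordism, then $\lambda^{\otimes2}$ has Euler class $y=[2](x)$, where $[k](x)$ is the $k$-series of the formal group law.

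Fix $h\geq1$ and let $\K=K(h)$ be Morava $K$-theory at the prime $2$. It is a ring spectrum with a ring map $MU\to\K$, with $\K^*=\F[v_h^{\pm1}]$, and with $[2](x)=v_hx^{2^h}$ \cite{Rav}. We will not need its multiplication to be commutative. By the Gysin sequence (see \cite[Section 5]{HKR}),
\[
MU^*(B\Gamma)=\frac{MU^*[[x]]}{([4](x))},\qquad
\K^*(B\Gamma)=\frac{\K^*[x]}{(x^{4^h})},\qquad
\K^*(B\Gamma_0)=\frac{\K^*[x]}{(x^{2^h})}.
\]
The sphere $S^{2t,m}$ comes from a virtual complex representation of $\Gamma$, so it has Thom classes. For a stable map $\phi:S^0\to S^{2t,m}$, their pull-backs are denoted by $\deg_{MU}\phi\in MU^*(B\Gamma)$ and $\deg_\K\phi\in\K^*(B\Gamma)$.

\begin{lem}\label{lem:degree}
Let $\phi:S^0\to S^{2t,m}$ be odd, with $t\geq0$, and set $e=2^ht+2m$. Then $e\geq0$. If $e<4^h-2^h$, then $\deg_\K\phi$ is not divisible by $x^{e+1}$.
\end{lem}
\begin{proof}
After suspension, $\phi$ is a $\Gamma$-map $S^A\to S^{A'}$, where
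\[
A=\R^{2a}\oplus s\,\lambda^{\otimes2}\oplus 2r\,\lambda\quad\text{and}\quad
A'=\R^{2a}\oplus (s+t)\,\lambda^{\otimes2}\oplus (2r+2m)\,\lambda .
\]
It pulls the Thom class of $A'$ back to $\deg_{MU}\phi$ times the Thom class of $A$. The $\Gamma$-fixed spheres are the $G$-fixed spheres. Restricting to them gives
\begin{equation}\label{eq:degree}
y^sx^{2r}\deg_{MU}\phi=\epsilon\, y^{s+t}x^{2r+2m}\quad\text{for an odd integer }\epsilon.
\end{equation}

Since $MU^*$ is a polynomial ring, the homomorphism $MU^*\to\K^*\to\F$ with $v_h\mapsto1$ lifts to the $2$-adic integers $\Z_2$. The resulting formal group law over $\Z_2$ has
\[
y=[2](x)\equiv x^{2^h}\pmod{2x}.
\]
Write $[4](x)=[2](y)=y\cdot\psi(x)$. Then $\psi(0)=2$ and $\psi\equiv x^{4^h-2^h}$ modulo $2$. By Weierstrass preparation, $\psi$ is a unit times an Eisenstein polynomial. Hence $\mathcal O=\Z_2[[x]]/(\psi)$ is a discrete valuation ring, and its valuation $\nu$ satisfies
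\[
\nu(x)=1,\qquad \nu(2)=4^h-2^h,\qquad \nu(y)=2^h.
\]
The last equality holds because $\nu(2x)>2^h$.

Let $\delta$ be the image of $\deg_{MU}\phi$ under the ring homomorphism $MU^*(B\Gamma)\to\mathcal O$. By (\ref{eq:degree}) we have $\nu(\delta)=e$, so $e\geq 0$. The class of $\delta$ in $\mathcal O/2=\F[x]/(x^{4^h-2^h})$ is the image of $\deg_\K\phi$ under $v_h\mapsto 1$. If $e<4^h-2^h$, this class is not divisible by $x^{e+1}$.
\end{proof}

Taking $h=1$ and $t=\lceil b/2\rceil$ recovers a weak form of Furuta's inequality: for $b\geq 0$,
\begin{equation}\label{eq:furuta}
S^{0,m}\preceq S^{b,0}\quad\Longrightarrow\quad 2m\leq b+1.
\end{equation}

Say that a spectrum $X$ has \emph{depth $i$} if there is an odd map $S^0\to X$ which, as a stable $S^1$-map, factors through the inclusion $S^0\to S^{i\C}$. Such an $X$ also has every smaller depth. If $X\preceq X'$, then $X'$ has depth $i$ as well.

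\begin{thm}\label{thm:BU}
Let $n\geq1$ and $2^h\geq n+2$, and let $X_1,\ldots,X_n$ be spectra of depth $2^h$. If
\[
X_1\wedge\cdots\wedge X_n\preceq S^{b,m}\quad\text{and}\quad 2m<2^h,
\]
then $b\geq n$.
\end{thm}
\begin{proof}
Let $\iota_k:S^0\to X_k$ be the odd maps in the definition of depth. We pass to the homotopy category of spectra with a $\Gamma$-action, that is, to Borel equivariant spectra, and give $\K$ the trivial action. Maps to suspensions of $\K$ are then classes in the Borel cohomology $\widetilde\K^*_\Gamma$.

Set $i=2^h$. Over $\Gamma_0$, the Thom isomorphism identifies $\K\wedge S^{i\C}$ with a suspension of $\K$. It identifies the composition $S^0\to S^{i\C}\to\K\wedge S^{i\C}$ with $x^i\in\K^*(B\Gamma_0)$, which is zero. Since $\iota_k$ factors through $S^{i\C}$, the map $1\wedge \iota_k:S^0\to\K\wedge X_k$ is null over $\Gamma_0$. The cofiber sequence
\begin{equation}\label{eq:cofiber}
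(\Gamma/\Gamma_0)_+\longrightarrow S^0\longrightarrow S^{\Rt}
\end{equation}
then shows that $1\wedge\iota_k$ extends to a $\Gamma$-map $\eta_k:S^{\Rt}\to\K\wedge X_k$.

Suppose that $b<n$. We may increase $b$ and assume that $b=n-1$. If $n$ is even, smash both sides with one more factor $X_{n+1}=S^{\Rt}$. For this factor take $\iota_{n+1}$ to be the inclusion of $S^0$, and let $\eta_{n+1}$ be induced by the unit of $\K$. In either case, with $t=\lfloor n/2\rfloor$, we have an odd map
\[
f:X=X_1\wedge\cdots\wedge X_{2t+1}\longrightarrow S^{2t,m}.
\]
The map $\phi=f\circ(\iota_1\wedge\cdots\wedge\iota_{2t+1})$ is odd. Consider the composition
\[
S^{(2t+1)\Rt}\xrightarrow{\ \eta_1\wedge\cdots\wedge\eta_{2t+1}\ }\K^{\wedge(2t+1)}\wedge X\xrightarrow{\ 1\wedge f\ }\K^{\wedge(2t+1)}\wedge S^{2t,m}.
\]
Follow it by the Thom class of $S^{2t,m}$ and by the multiplication of $\K$. We obtain a class $\alpha\in\widetilde\K^*_\Gamma(S^{(2t+1)\Rt})$ whose restriction to $S^0$ is $\deg_\K\phi$.

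Since $S^{(2t+1)\Rt}=S^{t\lambda^{\otimes 2}}\wedge S^{\Rt}$, the class $\alpha$ is the product of the Thom class of $t\lambda^{\otimes2}$ with some $\beta\in\widetilde\K_\Gamma^*(S^{\Rt})$. Hence $\deg_\K\phi=y^t\cdot\beta|_{S^0}$. By (\ref{eq:cofiber}), $\beta|_{S^0}$ vanishes in $\K^*(B\Gamma_0)$, so it is divisible by $x^{2^h}$. It follows that $\deg_\K\phi$ is divisible by $x^{2^h(t+1)}$. But
\[
e=2^ht+2m<2^h(t+1)\leq 4^h-2^h,
\]
which contradicts Lemma~\ref{lem:degree}.
\end{proof}

Next we find the spectra to which Theorem~\ref{thm:BU} applies. The following lemma lets us do so from Heegaard Floer homology.

\begin{lem}\label{lem:connective}
Write $X=\SWF(Y,\s)=S^{-s,r}\wedge X_0$. Suppose that $c\in r+\Z$ and that $\HFh_q(Y,\s)=0$ for $q<4c$. Then $S^{0,c}\preceq X$. Moreover, every stable $S^1$-map $S^{0,c}\to X$ of degree zero on the $S^1$-fixed spheres has finite odd order.
\end{lem}
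\begin{proof}
After suspension, $S^{0,c}$ becomes a representation sphere $S^A$ and $X$ becomes a finite complex $X_1$, with $X_1^{S^1}$ equivalent to $S^{A_0}$ for $A_0=A^{S^1}$. By (F4), the reduced mod $2$ homology of $X_1$ vanishes below $\dim A$. So the stable homotopy groups $\pi_q^s(X_1)$ are finite of odd order for $q<\dim A$.

The sphere $S^A$ is obtained from $S^{A_0}$ by attaching finitely many free cells $G\times D^q$ with $q<\dim A$. The obstruction to extending a stable map over such a cell lies in $\pi^s_{q-1}(X_1)$. Thus an odd multiple of $S^{A_0}\to X_1$ extends over $S^A$, which proves the first claim.

For the second claim, suspend so that the given map is a map of spaces $S^A\to X_1$. Its restriction to $S^{A_0}$ is null-homotopic, so it factors through $S^A/S^{A_0}$. This quotient is built from free cells $S^1\times D^q$ with $q<\dim A$. Therefore the stable $S^1$-maps from it to $X_1$ form a finite group of odd order.
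\end{proof}

\begin{lem}\label{lem:Lspace}
If $\HFh(Y,\s)=\F$ and $d=d(Y,\s)$, then $\SWF(Y,\s)\sim S^{0,d/4}$.
\end{lem}
\begin{proof}
Write $\SWF(Y,\s)=S^{-s,r}\wedge X_0$. By (F4), $X_0$ is a mod $2$ homology sphere of dimension $s+d-4r$. Its reduced Borel cohomology is thus free on one generator of that degree over
\[
H^*(BG;\F)=\F[q,v]/(q^3),\qquad |q|=1,\quad |v|=4.
\]
By the localization theorem, after inverting $v$ it agrees with that of $S^{s\Rt}$, which is free on a generator of degree $s$. Hence $d-4r\in4\Z$.

Lemma~\ref{lem:connective} now gives $S^{0,d/4}\preceq \SWF(Y,\s)$, and likewise $S^{0,-d/4}\preceq \SWF(-Y,\s)$. Since $Y\#-Y$ bounds a spin rational homology ball, (F1) and (F2) give
\[
\SWF(Y,\s)\wedge S^{0,-d/4}\preceq \SWF(Y,\s)\wedge\SWF(-Y,\s)\preceq S^0.\qedhere
\]
\end{proof}

The exterior of a knot $K\subset S^3$ has two spin structures. The one which does not extend over $S^3$ extends over every integer surgery $S^3_a(K)$, and we denote the extension by $\s_0$. Its characteristic sublink is $K$ itself. For $a\neq0$ it induces the spin$^c$ structure labelled $[0]$ in \cite{OS-int}. If $a\neq 0$ is even, there is one other spin structure $\s_1$. It extends over the trace of the surgery and is labelled $[a/2]$. For $a>0$ we have \cite{NW}
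\begin{equation}\label{eq:d}
d(S^3_a(K),\s_0)=\frac{a-1}{4}-2V_0(K)\quad\text{and}\quad d(S^3_{-a}(U),\s_0)=-\frac{a-1}{4},
\end{equation}
where $U$ is the unknot.

\begin{prop}\label{prop:surgery}
Let $K$ be an $L$-space knot and $p\geq 1$. Define
\[
4c_p=\frac{1-p}{4}-2V_0(K)\quad\text{and}\quad X_p(K)=S^{0,-c_p}\wedge\SWF(S^3_{-p}(K),\s_0).
\]
Then $S^0\preceq X_p(K)\preceq S^{1,0}$, and $X_p(K)$ has depth $V_0(K)$. If $p\geq 2g(K)$ is even, then $\HFh(S^3_{-p}(K),\s_1)=\F$.
\end{prop}
\begin{proof}
Let $a,b$ and $a+b$ be nonzero integers. Attach a $2$-handle to $S^3_a(K)\#S^3_b(U)$ along a $0$-framed unknot which is a band sum of a meridian of $K$ and a meridian of $U$. This gives a cobordism
\[
W_{a,b}:S^3_a(K)\#S^3_b(U)\longrightarrow S^3_{a+b}(K).
\]
It has $b_1=0$ and $b_2=1$, and its intersection form has the sign of $-(1/a+1/b)$. The sublink $K\cup U$ of the three-component link is characteristic and does not contain the new component. So $\s_0\#\s_0$ extends over $W_{a,b}$; see \cite[Section 5.7]{GS}. The construction takes place in a tubular neighborhood of $K$, so the extension restricts to $\s_0$ on the outgoing end.

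Fix $\ell>\max\{p,2g(K)\}$. The cobordism $W_{\ell,-\ell-p}$ is negative definite, and its incoming end is an $L$-space. By (\ref{eq:d}), the correction term of that end is
\[
\frac{\ell-1}{4}-2V_0(K)-\frac{\ell+p-1}{4}=4c_p-\frac14.
\]
Apply Lemma~\ref{lem:Lspace}, together with (F1) for this cobordism and for its reverse. We obtain $S^0\preceq X_p(K)\preceq S^{1,0}$, for every $p\geq 1$.

The cobordism $W_{-\ell,\ell-p}$ is also negative definite. Since $d(S^3_{\ell-p}(U),\s_0)+\frac14=4(c_p-c_\ell)$, it gives $X_\ell(K)\preceq X_p(K)$. For the claim about depth, it therefore suffices to treat $X_\ell(K)$.

Set $Y=S^3_{-\ell}(K)$, $V_0=V_0(K)$ and $d=(1-\ell)/4$. In the mapping cone formula \cite[Theorem 1.1]{OS-int}, each $A_s^+$ with $|s|\geq g(K)$ and $s\neq 0$ cancels against a copy of $B^+$. Thus $\HF^+(Y,\s_0)$ is the homology of the cone of a map
\[
A_0^+\longrightarrow B^+\oplus B^+.
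\]
As $K$ is an $L$-space knot, each of the three complexes has the homology of a single tower. Both components of the map induce the surjection whose kernel has dimension $V_0$. The gradings on the two copies of $B^+$ do not depend on $K$, so by (\ref{eq:d}) both towers start in degree $d$. The tower of $A_0^+$ then starts in degree $d+1-2V_0=4c_\ell+1$. Hence $\HF^+(Y,\s_0)$ vanishes below degree $4c_\ell$, and so does $\HFh(Y,\s_0)$.

The trace of the $(-\ell)$-surgery is negative definite, and carries a spin$^c$ structure which extends $\s_0$ and has $c_1^2=-\ell$. Since $(1-\ell)/8=2c_\ell+V_0$, (F3) gives a stable $S^1$-map
\[
\rho:S^{V_0\C}\longrightarrow X_\ell(K)
\]
of degree $\pm1$ on the $S^1$-fixed spheres. Let $\iota:S^0\to X_\ell(K)$ be an odd map. For a suitable integer $k$, the map $\iota-k\rho|_{S^0}$ has degree zero on the $S^1$-fixed spheres. By Lemma~\ref{lem:connective}, it has odd order. So an odd multiple of $\iota$ factors through $S^{V_0\C}$ as an $S^1$-map, and $X_\ell(K)$ has depth $V_0$.

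Finally, if $p\geq 2g(K)$ is even, every $s\equiv p/2\pmod p$ has $|s|\geq g(K)$. The mapping cone for $\s_1$ then reduces to a single copy of $B^+$.
\end{proof}

We now turn to surgeries. Let $Y'=N\cup H'$ be obtained from $Y=N\cup H$ by a surgery on a handlebody of genus $g$, where $Y$ and $Y'$ are rational homology spheres. Set $Z=-H\cup H'$. Glue $Y\times[0,1]$ to $Z\times[0,1]$ along the two copies of $H\times\{1\}$. The result is a cobordism
\begin{equation}\label{eq:triple}
W:Y\sqcup Z\longrightarrow Y'.
\end{equation}
It is the analogue of the cobordism given by the Heegaard triple in \cite{Ef}. Up to homotopy, $W$ is obtained from $Y$ by attaching $g$ two-cells and one three-cell. So $b_1(W)=0$ and $\chi(W)=g-1$.

Suppose that $\s$ is a spin structure on $Y$ such that $\s|_N$ extends over $Y'$. Then $\s|_H$ extends uniquely over $Z$. These two spin structures glue to one on $W$, and its restriction to $Z$ depends only on $\s|_H$. We have no control over the Floer theory of $Z$. The next theorem eliminates $Z$ by using two spin structures at once.

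\begin{thm}\label{thm:handlebody}
Suppose that a surgery on a handlebody $H$ of genus $g$ changes a rational homology sphere $Y$ to an $L$-space $Y'$. Let $\s$ and $\tf$ be spin structures on $Y$ with $\s|_H=\tf|_H$, whose restrictions to the exterior of $H$ extend over $Y'$. Then for some $m\in\Q$,
\[
\SWF(Y,\s)\preceq S^{g,m}\wedge\SWF(Y,\tf)\quad\text{and}\quad
S^{0,m}\wedge\SWF(Y,\tf)\preceq S^{g,0}\wedge\SWF(Y,\s).
\]
\end{thm}
\begin{proof}
Let $\s'$ and $\tf'$ be the extensions over $Y'$. Form the double $D=W\cup_Z-W$ of (\ref{eq:triple}). Give $W$ the spin structure determined by $\s$, and give $-W$ the one determined by $\tf$. These agree on $Z$, so $D$ is a spin cobordism
\[
D:(Y,\s)\sqcup(Y',\tf')\longrightarrow(Y,\tf)\sqcup(Y',\s').
\]
We have $b_1(D)=0$ and $\chi(D)=2g-2$. Since $\partial D$ consists of four rational homology spheres, $b_3(D)=3$ and the intersection form is nondegenerate. Hence $b_2(D)=2g$. A double has signature zero, so $b^+(D)=b^-(D)=g$. Apply (F1) and (F2) to $D$ and to its reverse, and apply Lemma~\ref{lem:Lspace} to $Y'$. This gives the claim with $4m=d(Y',\s')-d(Y',\tf')$.
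\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each summand of $P$ or $Q$, perform the surgery on the dual knot which changes the coefficient to a large positive integer. This preserves $\s_0$ and gives a connected sum of $L$-spaces. So $s_L(P)\leq n$ and $g_L(Q)\leq s_L(Q)\leq n$.

For the lower bounds, choose $h$ with $2n<2^h\leq 4n$. By Proposition~\ref{prop:surgery}, every $X_p(K_k)$ has depth $2^h$. Let $X$ be a smash product of $u$ such spectra, where $1\leq u\leq n$, and let $X'$ be a smash product of $u'\geq0$ of them. For $0\leq b'<n$, we claim that
\begin{equation}\label{eq:key}
X\preceq S^{b,m}\wedge X'\quad\text{and}\quad S^{0,m}\wedge X'\preceq S^{b',0}\wedge X\quad\Longrightarrow\quad u\leq b+u'.
\end{equation}
Indeed, Proposition~\ref{prop:surgery} gives $S^0\preceq X\preceq S^{u,0}$ and $S^0\preceq X'\preceq S^{u',0}$. The second hypothesis then implies $S^{0,m}\preceq S^{b'+u,0}$. So by (\ref{eq:furuta}),
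\[
2m\leq b'+u+1\leq 2n<2^h.
\]
The first hypothesis implies $X\preceq S^{b+u',m}$. Since $2^h\geq u+2$, Theorem~\ref{thm:BU} proves the claim.

Let $W$ be a spin cobordism from $P$ to an $L$-space, and suppose that $b_2(W)<n$. Spin surgery on loops representing a basis of $H_1(W;\Q)$ makes $b_1(W)=0$ without changing $b_2(W)$. By (F1), (F2) and Lemma~\ref{lem:Lspace}, the hypotheses of (\ref{eq:key}) hold for some $m$ with
\[
X=X_1(K_1)\wedge\cdots\wedge X_1(K_n),\quad X'=S^0,\quad b=b^+(W),\quad b'=b^-(W).
\]
So $n\leq b^+(W)$, a contradiction.

Now suppose that a spin Dehn surgery on a $k$-component link changes $P$ to an $L$-space $Y'$. We may discard the components with trivial surgery. Join the others by arcs to obtain a handlebody of genus at most $k$. The manifold $Z$ in (\ref{eq:triple}) is then a connected sum of lens spaces and copies of $S^3$. The cobordism (\ref{eq:triple}) is spin, and its Euler characteristic shows that $b_2\leq k$. Drilling out an arc makes it a spin cobordism from $P$ to the $L$-space $Y'\#-Z$. Hence $k\geq n$.

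Next suppose that a spin surgery on a handlebody $H$ of genus $g<n$ changes $Q$ to an $L$-space. Identify the spin structures on $Q$ with $\F^n$, so that the $k$-th coordinate is $1$ when the restriction to the $k$-th summand is $\s_0$. By (F2), Lemma~\ref{lem:Lspace} and Proposition~\ref{prop:surgery}, $\SWF(Q,\s)$ is equivalent, up to a factor $S^{0,c}$, to the smash product of the $X_{p_k}(K_k)$ over the nonzero coordinates of $\s$.

Fix a spin structure on $Q$ which survives the surgery. The spin structures agreeing with it on $H$ also survive. They form a coset $C$ of the kernel of $H^1(Q;\F)\to H^1(H;\F)$, so $\dim C\geq n-g$. Thus there is a set of $n-g$ coordinates onto which $C$ projects surjectively. We may therefore choose $\s\in C$ with $u\geq n-g$ nonzero coordinates and $\tf\in C$ with $u'\leq g$ nonzero coordinates. By Theorem~\ref{thm:handlebody}, the hypotheses of (\ref{eq:key}) hold for some $m$ with $b=b'=g$. Therefore
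\[
n-g\leq u\leq g+u'\leq 2g,
\]
and $g\geq n/3$.

Finally, a $\Z/2$-homology cobordism induces an affine bijection of spin structures. By (F1), corresponding spectra are equivalent under $\sim$. The proofs of the lower bounds use nothing else about $P$ and $Q$.
\end{proof}

To apply the theorem to links, we need the following lemma.

\begin{lem}\label{lem:tangle}
If $K'$ is obtained from $K$ by an oriented or proper $(n+1)$-tangle replacement, then $\Sigma(K')$ is obtained from $\Sigma(K)$ by a spin surgery on a handlebody of genus $n$.
\end{lem}
\begin{proof}
The double cover of a ball $B$ branched along a trivial $(n+1)$-tangle is a handlebody of genus $n$, so only the spin condition needs proof. Let $\pi:\Sigma(K)\to S^3$ be the covering map.

Suppose first that the replacement is oriented. The spin structure of $S^3$ pulls back to $\Sigma(K)-\pi^{-1}(K)$. The pull-back does not extend over any component of $\pi^{-1}(K)$, because the derivative of $z\mapsto z^2$ has winding number one. The mod $2$ class $\gamma\mapsto\frac12\mathrm{lk}(\pi(\gamma),K)$ is nonzero on every meridian of $\pi^{-1}(K)$. Twisting by it therefore gives a spin structure on $\Sigma(K)$. Loops outside $B$ have the same linking number with $K$ and $K'$. So this spin structure agrees with its counterpart on $\Sigma(K')$ over the exterior of $B$.

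Suppose next that the replacement is proper. A spin structure on the boundary of a handlebody extends if and only if its quadratic form vanishes on the mod $2$ classes of the meridians. Here these classes are spanned by the lifts of arcs in $\partial B$ joining paired endpoints. The mod $2$ class of such a lift depends only on the two endpoints. So the same spin structures extend over both handlebodies.
\end{proof}

\section{Examples and computations}
We now specialize Theorem~\ref{thm:main} to torus knots. Examples~\ref{ex:links} and~\ref{ex:knots} prove Corollary~\ref{cor:main}. Throughout, $q=16n+1$ and $T=T_{2,q}$, so that $g(T)=8n$ and $V_0(T)=4n$.

\begin{ex}\label{ex:brieskorn}
The manifold $S^3_{-1}(T)$ is the Brieskorn sphere $\Sigma(2,q,2q+1)$. Thus
\[
s_L\big(\#^n\,\Sigma(2,q,2q+1)\big)=n\quad\text{and}\quad g_L\big(\#^n\, S^3_{-16n}(T)\big)\geq \frac n3.
\]
Every closed $3$-manifold is homology cobordant to a hyperbolic one \cite{My}. So $s_L$ is unbounded on hyperbolic integral homology spheres, and $g_L$ is unbounded on hyperbolic rational homology spheres.
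\end{ex}

\begin{ex}\label{ex:links}
The quotient of the exterior of $T$ by its strong inversion is a sum of two rational tangles. Its rational closures are links $M(r)$ with $\Sigma(M(r))=S^3_r(T)$, and $M(\infty)$ is the unknot. Let $L_n$ be a connected sum of $n$ copies of $M(-16n)$. It has determinant $(16n)^n$, and $\Sigma(L_n)$ is the manifold $Q$ of Theorem~\ref{thm:main}.

Suppose that an oriented or proper $(k+1)$-tangle replacement changes $L_n$ to a link whose branched double cover is an $L$-space, for instance a quasi-alternating link. Then $k\geq n/3$ by Lemma~\ref{lem:tangle}. The link $L_{3n+1}$ therefore proves the first part of Corollary~\ref{cor:main}.
\end{ex}

\begin{ex}\label{ex:knots}
Let $J_n$ be the connected sum of $n$ copies of the knot $M(-1)$, so that $\Sigma(J_n)=P$. The slopes $-1$ and $2q+1$ have even distance, so $M(-1)$ and $M(2q+1)$ differ by a proper rational replacement. Moreover, $S^3_{2q+1}(T)$ is a lens space. Hence $n$ proper rational replacements change $J_n$ to a knot whose branched double cover is an $L$-space.

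Conversely, suppose that $k$ nontrivial proper rational replacements change $J_n$ to a knot $J'$ with $\Sigma(J')$ an $L$-space. Each step gives a spin cobordism (\ref{eq:triple}) with $b_2=1$, in which $Z$ is a lens space or $S^3$. The double cover of a knot has a unique spin structure, so these glue to a spin cobordism. Drilling out arcs gives a spin cobordism with $b_2=k$ from $P$ to a connected sum of $\Sigma(J')$ and lens spaces. So $k\geq n$.

The knot $M(-1)$ is one rational replacement away from the unknot, so $\Ord'(M(-1))\leq1$ by \cite[Theorem 1.1]{Ef}. It is a Montesinos knot with three tangles and has bridge index at most $3$, so $\Ord(M(-1))\leq 2$ by \cite{JMZ}. By the K\"unneth formula over a polynomial ring in one variable, the torsion order of a connected sum is the largest torsion order of a summand. Thus
\[
\Ord(J_n)\leq 2\quad\text{and}\quad\Ord'(J_n)\leq 1,
\]
which proves the second part of Corollary~\ref{cor:main}.
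\end{ex}

\begin{ex}\label{ex:question}
Let $g$ be the least genus of a handlebody in $\Sigma(K)$ with an $L$-space surgery, spin or not. It is asked in \cite[Example 3.6]{Ef} whether $\Ord'(K)\geq g+1$. This fails for every $J_n$, since $\Ord'(J_n)\leq 1$ and $\Sigma(J_n)$ is not an $L$-space. As $s_L(\Sigma(J_n))=n$, no function of $\Ord(K)$ and $\Ord'(K)$ bounds $s_L(\Sigma(K))$ from above.

There is no bound in the other direction either. The torus knot $K=T_{q,2q+1}$ also has $\Sigma(K)=\Sigma(2,q,2q+1)$, up to orientation. So $g=g_L(\Sigma(K))=s_L(\Sigma(K))=1$, while by \cite[Example 3.1]{Ef}
\[
\Ord(K)=q-1\quad\text{and}\quad\Ord'(K)=\frac{q-1}{2}.
\]
\end{ex}

\end{document}
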